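# The range of the thermodynamic Casimir force and the bulk correlation length in a Bose gas with repulsive pair interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact relations between the decay length of the thermodynamic Casimir force and the bulk correlation length of a Bose gas have been available for perfect, mean-field and infinite-component models. We prove such a relation for a three-dimensional gas with a repulsive pair potential of finite range, hard spheres included. The result holds in a dilute part of the one-phase region, where the correlation length can be arbitrarily large compared with the thermal wavelength. Under periodic boundary conditions the decay length equals the exact correlation length of the one-particle density matrix. We also determine the amplitude of the force, which depends on the interaction only through this length. For Dirichlet walls we prove that the decay length is at most about half as large.

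## 1 Introduction

A fluctuating fluid confined to a slab of width $D$ exerts a force on its boundaries. Finite-size scaling predicts that in the one-phase region the range of this force is proportional to the bulk correlation length. Napiórkowski and Piasecki [1] asked for the proportionality factor and studied it for the perfect Bose gas, whose Casimir force was known from [2,3], and for the imperfect mean-field gas.

Later exact work has stayed with solvable models. It covers ideal quantum gases [4], the mean-field gas in general dimension [5], and the gas with infinitely many components [6]; see the review [7]. For interacting systems there are $\epsilon$-expansions [8] and field-theoretic arguments that attribute finite-size effects to the lightest particle [9,10]. The rigorous theory of bosons with pair interactions provides convergent cluster expansions [11,12], volume and boundary terms of the free energy [13], and exponential upper bounds on correlations [14,15]. To our knowledge it has given neither the exact rate of decay of the Casimir force nor its amplitude.

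We obtain both for a gas with a true pair potential. Neither length can then be computed in closed form, so we show that both are fixed by the same zero of one analytic function. We combine Ginibre's loop representation [11] with the lace expansion of Brydges and Spencer [16]. Laces were applied in [17] to a Bose gas in which different loops do not interact. The use of a renewal equation to extract sharp asymptotics is the Ornstein–Zernike method of [18,19]. The new steps are a lace expansion that includes the interaction with all other loops, and its extension to loops winding around the slab.

Two bulk lengths occur. We write $\xi_1$ for the decay length of the one-particle density matrix $G(r)$. We write $\xi_2$ for that of the pair correlation function $\chi(r)=n_2(r)-\rho^2$, averaged over two balls of fixed radius; this is the length used in [1]. The decay length of a function $f$ is the inverse of $-\limsup_{r\to\infty} r^{-1}\ln|f(r)|$.

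Let $\omega(D)$ be the grand potential per unit area of the slab and $\omega_b$ its bulk density. The Casimir force is minus the rate of change with $D$ of

$$\omega_s(D)=\omega(D)-D\omega_b .$$

Its range $\kappa$ is the decay length of $\omega_s(D)-\omega_s(\infty)$. Throughout, $\beta=1/k_BT$, $\alpha=-\beta\mu$ and $\lambda=h/\sqrt{2\pi mk_BT}$.

## 2 Perfect Bose gas

Without interaction, $G(r)\simeq e^{-r/\xi_1}/(\lambda^2r)$ and $\chi=G^2$, so that

$$\xi_1=2\xi_2=\frac{\lambda}{2\sqrt{\pi\alpha}} .$$

For periodic boundary conditions and $D\gg\lambda$ one has [6, Eq. (3.10)]

$$\beta\omega_s\simeq-\frac1{\pi D^2}\sum_{l\ge1}\frac{1+lz}{l^3}e^{-lz},\qquad z=D/\xi_1. \tag{1}$$

For Dirichlet walls $z$ is replaced by $2z$ in the sum. Hence

$$\kappa_{per}=2\kappa_D=\xi_1=2\xi_2. \tag{2}$$

The value $\lambda/(4\sqrt{\pi\alpha})$, assigned to $\kappa_{0,per}$ in [1], is the Dirichlet value. We now show that the equality $\kappa_{per}=\xi_1$, and the whole first term of (1), survive when the particles interact.

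## 3 Interacting Bose gas

Consider the Hamiltonian

$$H=-\frac{\hbar^2}{2m}\sum_i\Delta_i+\sum_{i<j}\Phi(x_i-x_j),$$

where $\Phi$ is radial, takes values in $[0,\infty]$, and vanishes for $|x|>R$. With $a=\int\Phi\le\infty$, we measure the strength of the interaction by

$$g=\min\{\beta a/\lambda^3,\;R/\lambda\}.$$

Let $e$ be the unit normal to the slab. By a twisted boundary condition we mean that the wave function acquires a factor $e^{i\vartheta}$ when one particle is moved by $De$, and that $\Phi$ is periodized. Thus $\vartheta=0$ is periodic and $\vartheta=\pi$ is antiperiodic. The lateral walls, and all walls in the bulk limit, are Dirichlet walls sent to infinity.

**Theorem.** *For every $\eta\in(0,1/2)$ there is $\varepsilon>0$ with the following property. If*

$$0<\alpha\le1/2,\qquad R\le\lambda/\sqrt\alpha,\qquad 0<g\le\varepsilon\alpha, \tag{3}$$

*then there are numbers*

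$$\xi_1=\frac{\lambda}{2\sqrt{\pi\alpha}}\,[1+O(g/\alpha)],\qquad Z=1+O(g/\alpha) \tag{4}$$

*such that the following hold, with $z=D/\xi_1$.*

*(i) As $r\to\infty$,*

$$G(r)=\frac{Z}{\lambda^2r}e^{-r/\xi_1}+O\big(e^{-(2-\eta)r/\xi_1}\big).$$

*(ii) Under twisted boundary conditions, as $D\to\infty$,*

$$\beta\omega_s=-\frac{\cos\vartheta}{\pi D^2}(1+z)e^{-z}+O\big(e^{-(2-\eta)z}\big).$$

*(iii) Both $\xi_2$ and $\kappa_D$ are at most $\xi_1/(2-\eta)$.*

The constants in (4) depend only on $\eta$. Those in (i) and (ii) may depend on the state.

Since $\Phi$ may be singular, we do not assume that $\omega_s$ is differentiable, and we take the force $F$ to be a difference quotient. A step as short as $\xi_1e^{-z/2}$ is allowed, and (ii) then gives

$$\beta F=-\frac{\cos\vartheta}{\pi D^3}(z^2+2z+2)e^{-z}+O\big(e^{-(3/2-\eta)z}\big). \tag{5}$$

The rest of this section proves the theorem. The necessary estimates are derived in the Appendix.

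### Loops and clusters

Choose the unit of length so that $\lambda=\sqrt{2\pi}$, and put

$$q_0=\sqrt{2\alpha},\qquad p=(1-\eta/4)q_0,\qquad p_1=(1-\eta/8)q_0 .$$

By (3), $q_0\le1$ and $pR\le2\sqrt\pi$. Constants $C,c$ depend only on $\eta$, while $C'$ may depend on the state. We take $\varepsilon$ small and $D$ large.

Let $P^n$ be the Wiener measure on paths $\gamma:[0,n]\to\mathbb R^3$ starting at the origin. Let $P^n_{xy}$ be the bridge measure of mass $(2\pi n)^{-3/2}e^{-|x-y|^2/2n}$. A path consists of $n$ *legs* $\gamma_t(\tau)=\gamma(t-1+\tau)$, $0\le\tau\le1$. We denote by $W(\gamma)$ the width of its projection on $e$, and set $M(\gamma)=\max_\tau e\cdot(\gamma(\tau)-\gamma(0))$.

For two legs define

$$u(\sigma,\sigma')=1-\exp\Big[-\beta\int_0^1\Phi(\sigma(\tau)-\sigma'(\tau))\,d\tau\Big].$$

For two families of legs, $1-u$ is the product of the factors $1-u(\sigma,\sigma')$ over all pairs with one leg from each family. Thus $0\le u\le1$, and $u$ is subadditive in each argument.

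Appendix A constructs a translation-invariant weight $w(\sigma)\ge\max(1,\operatorname{diam}\sigma)$ such that

$$\int dy\,u(\sigma,\sigma'+y)\le Cg\,w(\sigma)w(\sigma'). \tag{6}$$

Write $w_t=w(\gamma_t)$ and $|\gamma|=\sum_tw_t$. It is also shown there that, for some $\delta=\delta_0(\eta)\alpha\le1/3$ and every $t$, the function $E=\exp(-\alpha n+3\delta|\gamma|+3w_t)$ satisfies

$$\sup_y\int P^n_{0y}\,Ee^{p_1M}+\int P^n_{00}\,Ee^{2p_1W}\le Cn^{-3/2}e^{-\delta n},\qquad \int P^n\,Ee^{p_1M}\le Ce^{-\delta n}. \tag{7}$$

By the Feynman–Kac formula [11], the grand partition function $\Xi$ is that of a gas of loops with pair factors $1-u(\gamma,\gamma')$ and activity measure

$$\nu(d\gamma)=\sum_{n\ge1}\sum_{l\in\mathbb Z}e^{il\vartheta}\frac{e^{-\alpha n}}n\,dx\,P^n_{x,x+lDe}(d\gamma)\,e^{-U(\gamma)},\qquad e^{-U}=\prod_{s<t}\big(1-u(\gamma_s,\gamma_t)\big).$$

In the twisted case $0\le e\cdot x<D$, and $u$ is computed with the periodized potential. In the bulk and between Dirichlet walls only $l=0$ occurs. Loops with $l\ne0$ are called winding.

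We use the following case of [12, Theorem 2.1]. Suppose that $A\ge0$, $\int|\nu|e^A<\infty$ and

$$\int|\nu|(d\gamma')\,u(\gamma,\gamma')e^{A(\gamma')}\le A(\gamma).$$

Then $\ln\Xi=\sum_N\int\varphi_N\,d\nu^N$ converges absolutely, where $N!\,\varphi_N$ is the sum over connected graphs on $N$ loops of the products of the factors $-u$. Moreover,

$$\sum_{N\ge1}N\int|\varphi_N(\gamma,\cdot)|\,d|\nu|^{N-1}\le e^{A(\gamma)}. \tag{8}$$

We write $\varphi(d\mathcal C)=\sum_N\varphi_N\,d\nu^N$ for the resulting measure on clusters $\mathcal C$ of loops.

Put $\ell(\gamma)=W(\gamma)+2R$ if $l=0$, and $\ell(\gamma)=|l|D/2$ otherwise. For a cluster, $\ell(\mathcal C)$ and $|\mathcal C|$ are sums over its loops. For any leg $\sigma$,

$$\int|\nu|(d\gamma)\,e^{2p\ell(\gamma)+2\delta|\gamma|}\,u(\sigma,\gamma)\le Cg\,w(\sigma)\le\delta w(\sigma). \tag{9}$$

Indeed, bound $u$ by a sum over the $n$ legs of $\gamma$, which cancels the factor $1/n$. Integrate over $x$ using (6); in the twisted case the periodic images unfold this integral to $\mathbb R^3$. Then apply (7) and sum $n^{-3/2}$. The sum over $l\neq0$ is controlled by $e^{p|l|D}\le e^{p_1M}e^{-(p_1-p)|l|D}$, with $M$ taken in the direction $le$.

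By (9), the quoted theorem applies to the measure $|\nu|e^{2p\ell+\delta|\gamma|}$ with $A=\delta|\gamma|$. Equation (8) gives

$$\int|\varphi|(d\mathcal C)\,e^{2p\ell(\mathcal C)+\delta|\mathcal C|}\,u(\sigma,\mathcal C)\le Cg\,w(\sigma)\le\delta w(\sigma). \tag{10}$$

Together with (7), it also shows that $|\varphi|e^{2p\ell+\delta|\mathcal C|}$ has finite mass per unit volume, uniformly in large $D$. All thermodynamic limits now follow by dominated convergence. Let $\varphi_0$ be the bulk cluster measure modulo translations, so that $-\beta\omega_b=\int\varphi_0$.

Between Dirichlet walls,

$$-\beta\omega=\int\varphi_0(d\mathcal C)\,\big(D-W(\mathcal C)\big)_+ .$$

Since $W(\mathcal C)\le\ell(\mathcal C)$, it follows that

$$\beta[\omega_s(D)-\omega_s(\infty)]=-\int\varphi_0\,(W-D)_+=O(e^{-2pD}). \tag{11}$$

Next let $N_1,N_2$ count the legs starting in two balls at distance $r$. Multiply $\nu$ by $e^{s_1N_1+s_2N_2}$ and differentiate $\ln\Xi$. The covariance of the two particle numbers is then seen to be

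$$\int\varphi(d\mathcal C)\,N_1N_2=O(e^{-2pr}), \tag{12}$$

because $N_i\le|\mathcal C|$ and only clusters with $\ell\ge r-C'$ contribute. Once (4) is proved, (11) and (12) give (iii).

### The interaction along a single path

The density matrix is represented by one open path in the gas of loops [11]. The path multiplies $\nu$ by $1-u(\gamma,\cdot)$, so that

$$G(x)=\sum_ne^{-\alpha n}\int P^n_{0x}(d\gamma)\,e^{-U(\gamma)-\Psi(\gamma)},\qquad \Psi(\gamma)=\int\varphi(d\mathcal C)\,u(\gamma,\mathcal C).$$

With $u_t=u(\gamma_t,\mathcal C)$, we have the telescoping identity

$$1-\prod_t(1-u_t)=\sum_tu_t-\sum_{s<t}u_su_t\prod_{s<i<t}(1-u_i).$$

Using the bulk measure $\varphi$, and writing $u_{st}=u(\gamma_s,\gamma_t)$, define

$$\psi_t=\int\varphi\,u_t,\qquad \psi_{st}=\int\varphi\,u_su_t\prod_{s<i<t}(1-u_i),\qquad 1+f_{st}=(1-u_{st})e^{\psi_{st}} .$$

Then

$$e^{-U-\Psi}=\prod_{t=1}^n\Big[e^{-\psi_t}\prod_{s<t}(1+f_{st})\Big]. \tag{13}$$

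The factor $f_{st}$ depends only on the legs $s,\dots,t$.

Let $d_{st}$ be the distance between the projections of $\gamma_s$ and $\gamma_t$ on $e$. A cluster interacting with both legs has $\ell\ge d_{st}$. Also $\sum_{s<t}u_s\prod_{s<i<t}(1-u_i)\le1$. Hence (10) yields

$$|\psi_t|,\quad\sum_{s<t}|\psi_{st}|\,e^{pd_{st}}\ \le\ Cg\,w_t\le\delta w_t. \tag{14}$$

### Reduction of the Casimir potential to one winding loop

In the twisted slab, clusters with $\ell\ge D$ contribute $O(De^{-2pD})$ to $\beta\omega$. The same holds for their contribution to $\beta D\omega_b$. This disposes of all clusters with $\sum|l|\ge2$.

Consider a cluster with no winding loop and $\ell<D$. Its projection on the circle of length $D$, enlarged by $R$ on each side, misses a point. Cutting the circle there identifies it with a bulk cluster of the same weight, and conversely. These clusters cancel in $\omega_s$.

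There remain the clusters with exactly one winding loop $\gamma$, which has $l=\pm1$. Multiply $\nu$ on winding loops by a parameter and differentiate $\ln\Xi$ at zero. This shows that the clusters containing $\gamma$ sum to $e^{-\Psi_D(\gamma)}$, where $\Psi_D$ is the integral of $u(\gamma,\mathcal C)$ over the slab clusters without winding loops.

For $l=1$, extend $\gamma$ to an infinite path by $\gamma_{t+n}=\gamma_t+De$. Let $\Psi^\circ$ be the integral of $u$, between this path and $\mathcal C$, over bulk clusters modulo translation by $De$. Clusters with $\ell<D$ contribute equally to $\Psi_D$ and $\Psi^\circ$. By (10),

$$|\Psi_D|,\ |\Psi^\circ|\le\delta|\gamma|,\qquad|\Psi_D-\Psi^\circ|\le2\delta|\gamma|e^{-2pD}.$$

By (7), replacing $\Psi_D$ with $\Psi^\circ$ therefore costs $O(De^{-2pD})$.

Now $e^{-U-\Psi^\circ}$ is exactly the product (13), with $s$ running over *all* integers below $t$. For $\Psi^\circ$ this follows from the telescoping identity and periodicity. For $U$ it restates the periodization of $\Phi$, since a leg does not interact with its own images when $D>R$. The case $l=-1$ follows by reflection. We conclude that

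$$-\beta\omega_s=2D\cos\vartheta\,\Lambda(D)+O(De^{-2pD}), \tag{15}$$

where

$$\Lambda(D)=\sum_n\frac{e^{-\alpha n}}n\int P^n_{0,De}(d\gamma)\prod_{t=1}^n\Big[e^{-\psi_t}\prod_{-\infty<s<t}(1+f_{st})\Big].$$

### Irreducible pieces

Expand the products of $1+f_{st}$ as sums over finite graphs $\Gamma$ with edges $(s,t)$. We call the junction of legs $i$ and $i+1$ the *cut* $i$. An edge $(s,t)$ *covers* it if $s\le i<t$. For the winding loop, cuts and edges are taken modulo $n$. Define

$$\Pi(x)=\sum_ne^{-\alpha n}\int P^n_{0x}(d\gamma)\,e^{-\sum_t\psi_t}\sum_{\Gamma\text{ covering }1,\dots,n-1}\ \prod_{(s,t)\in\Gamma}f_{st}.$$

This is a real radial function.

A graph factorizes at its uncovered cuts. On the winding loop, cyclic invariance allows us to replace $1/n$ times the sum over sets of $N\ge1$ uncovered cuts by $1/N$ times the sum over those containing the cut $0$. Therefore

$$G=\sum_{N\ge1}\Pi^{*N},\qquad \Lambda(D)=\sum_{N\ge1}\frac1N\Pi^{*N}(De)+\Lambda_c(D), \tag{16}$$

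where $\Lambda_c$ collects the graphs covering every cut of the loop.

Let $\Pi_0(x)=(2\pi)^{-3/2}e^{-\alpha-|x|^2/2}$. Appendices B and C prove that, for every unit vector $e$,

$$\int|\Pi-\Pi_0|\,e^{2p\,e\cdot x}dx\le Cg,\qquad|\Pi(x)|\le C'e^{-2p|x|},\qquad|\Lambda_c(D)|\le C'e^{-2pD}. \tag{17}$$

The bounds hold with absolute values inside the sums over $n$ and the path integrals. Since $e^{-\alpha}+Cg<1$, they also justify the rearrangements in (16).

### The common singularity

By (17), $\hat\Pi(k)=\int\Pi(x)e^{ik\,e\cdot x}dx$ is even and analytic in the strip $|\operatorname{Im}k|<2p$. In that strip,

$$|\hat\Pi(k)-e^{-\Omega}|\le Cg,\qquad\Omega=\alpha+\tfrac12k^2=\tfrac12(k-iq_0)(k+iq_0).$$

If $|\operatorname{Re}\Omega|\le1/2$ in the strip, then $|\operatorname{Im}\Omega|\le2\sqrt5<2\pi-1$. Hence $|1-e^{-\Omega}|\ge c\min(1,|\Omega|)$ throughout the strip.

Outside the discs of radius $C_1(g/\alpha)q_0$ about $\pm iq_0$ we have $|\Omega|\ge C_1g$. Take $C_1$ large and then $\varepsilon$ small. By Rouché's theorem, $1-\hat\Pi$ has one simple zero in each disc and no other zero in the strip. Since $\Pi$ is real, the zeros are $\pm iq$ with $q$ real, and $q=q_0[1+O(g/\alpha)]$. Cauchy's estimate on a disc of radius $q_0/3$ about $iq$ gives

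$$Z:=-iq/\hat\Pi'(iq)=1+O(g/\alpha).$$

With $\xi_1=1/q$ this is (4), and (iii) follows.

The terms $N=1,2$ in (16) are $O(e^{-2pr})$ by (17). For the others we use radial Fourier inversion,

$$f(r)=\frac1{4\pi^2ir}\int_{-\infty}^\infty k\hat f(k)e^{ikr}dk .$$

Since $k\hat\Pi(k)=4\pi\int_0^\infty r\,\Pi(r)\sin(kr)\,dr$, both $\hat\Pi$ and $\hat\Pi'$ are $O(1/|k|)$ in every narrower strip. We may thus move the contours below to a line $\operatorname{Im}k=k_*$ with $(2-\eta)q<k_*<2p$.

For $G$ the transform is $\hat\Pi^3/(1-\hat\Pi)$. The pole at $iq$ contributes $Ze^{-qr}/(2\pi r)$, which proves (i).

For $\Lambda$ the transform is $Q=-\ln(1-\hat\Pi)-\hat\Pi-\hat\Pi^2/2$. An integration by parts on the real line gives

$$\sum_{N\ge3}\frac1N\Pi^{*N}(De)=-\frac1{4\pi^2iD^3}\int(1-ikD)\,e^{ikD}\,\frac{\hat\Pi^2\,\hat\Pi'}{1-\hat\Pi}\,dk .$$

The last fraction has residue $-1$ at $k=iq$, whatever the interaction. Thus

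$$\Lambda(D)=\frac{1+qD}{2\pi D^3}e^{-qD}+O(e^{-k_*D}).$$

Inserting this into (15) proves (ii). ∎

## 4 Concluding comments

In the domain (3) we have obtained

$$\kappa_{per}=\xi_1,\qquad\kappa_{per}\ge(2-\eta)\kappa_D,\qquad\kappa_{per}\ge(2-\eta)\xi_2 .$$

The first relation is exact, and it holds for every twist with $\cos\vartheta\ne0$. By (5), the force is attractive for periodic and repulsive for antiperiodic boundary conditions.

The amplitude $Z$ of the density matrix does not appear in the force. The reason is visible in (16). An open path gives a geometric series, whose residue depends on $\hat\Pi'$. A closed path gives a logarithm, whose derivative only counts the zero of $1-\hat\Pi$.

For integrable potentials the last condition in (3) holds when $-\mu$ exceeds a fixed multiple of $a/\lambda^3$. Up to that constant, this is the domain of convergence of the cluster expansion found in [12]. For hard spheres it reads $R/\lambda\le\varepsilon\alpha$. In both cases $\xi_1/\lambda$ can be of order $g^{-1/2}$, and so is unbounded in the dilute limit.

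The theorem does not reach the critical region of the interacting gas, and we make no claim about critical exponents. For $\kappa_D$ and $\xi_2$ we have proved only inequalities, and Neumann walls have not been treated. Field-theoretic arguments [10] suggest that the remaining equalities in (2) depend on the absence of a neutral two-particle bound state, which we have not established.

## 5 Appendix

### A. Free paths: proof of (6) and (7)

Write a leg as $\sigma(\tau)=\sigma(0)+\tau\zeta+b(\tau)$ with $b(0)=b(1)=0$. Under $P^n$ and $P^n_{xy}$, the functions $b$ of the different legs are independent standard Brownian bridges, independent of the increments $\zeta$.

Let $K(b)$ be the least number of intervals in a partition of $[0,1]$ on each of which $b$ has diameter at most $3R$. Put

$$w=|\zeta|+w_0(b),\qquad w_0=1+2\sup|b|+R^2K(b),$$

omitting the last term if $R>\lambda$.

If $g=\beta a/\lambda^3$, then (6) follows from $1-e^{-x}\le x$. Otherwise $g=R/\lambda<1$. Then $[0,1]$ can be divided into at most $K(b)+K(b')+|\zeta-\zeta'|/R+1$ intervals on which $\sigma-\sigma'$ has diameter at most $7R$. As many balls of radius $8R$ cover the set of $y$ with $u(\sigma,\sigma'+y)\ne0$. Their volume is at most $CR\,[w(\sigma)+w(\sigma')]$, which gives (6).

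The variable $w_0$ has all exponential moments, bounded uniformly in $R$. Only the term $R^2K$, with $R\le\lambda$, needs an argument. Write $b(\tau)=B(\tau)-\tau B(1)$ with $B$ a Brownian motion. Let $K_B$ count the intervals into which the successive displacements of $B$ by $R$ divide $[0,1]$. Then $K\le K_B+|B(1)|/R+1$. If $\tau_1$ is the exit time from the unit ball, the inequalities of Markov and Jensen give

$$\Pr(K_B>j)\le e^s\big\langle e^{-sR^2\tau_1}\big\rangle^j\le e^s\big\langle e^{-s\lambda^2\tau_1}\big\rangle^{R^2j/\lambda^2}.$$

The last average tends to zero as $s\to\infty$, which proves the claim.

For $0\le\theta\le1/2$ we thus have $\langle e^{\theta w_0}\rangle\le e^{C\theta}$. Also $e^{\theta|\zeta|}$ times the standard Gaussian density is at most $e^{C\theta}$ times the Gaussian density of variance $(1-\theta)^{-1}$. On a single leg, any fixed exponent can be absorbed in a constant by passing to variance $2$. Convolving these Gaussians, we get for fixed $\theta_1$

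$$\sup_y\int P^n_{0y}\,e^{\theta|\gamma|+\theta_1w_t}\le C(\theta_1)\,n^{-3/2}e^{C\theta n}. \tag{18}$$

By the reflection principle, $P^n_{0y}(M>h)\le(2\pi n)^{-3/2}e^{-h^2/2n}$ for all $y$ and all $h\ge0$. The width of a closed bridge is the supremum of centered Gaussian variables of variance at most $n/4$, and its mean is at most $C\sqrt n$. Gaussian concentration [20, Chap. 5] therefore gives $\langle e^{sW}\rangle\le e^{Cs\sqrt n+s^2n/8}$ for $s\ge0$. Consequently,

$$\sup_y\int P^n_{0y}\,e^{q_0M}+\int P^n_{00}\,e^{2q_0W}\le Cn^{-3/2}e^{\alpha n+C\sqrt{\alpha n}}. \tag{19}$$

Apply Hölder's inequality with exponent $q_0/p_1$, using (19) for one factor and (18) for the other. The integrals in (7) are then at most

$$Cn^{-3/2}\exp\big(-\eta\alpha n/8+C\sqrt{\alpha n}+C\delta n\big).$$

This proves the first part of (7) for small $\delta_0$. For $P^n$ the same argument applies without the factor $n^{-3/2}$, since $P^n(M>h)\le e^{-h^2/2n}$.

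### B. Laces

From each covering graph $\Gamma$ we select a subset of edges, its lace. A *step* from the cut $t_{i-1}$ considers the edges of $\Gamma$ with $s\le t_{i-1}$. It selects the one with the largest $t$ and, among those, the smallest $s$. Call it $(s_i,t_i)$.

*Open path, $n\ge2$.* Put $t_0=0$ and $t_1=1$, and make steps $i=2,\dots,N$ until $t_N=n$.

*Winding loop.* First select a longest edge, with ties broken in any fixed order. Its right end has $n$ possible positions, which cancels the factor $1/n$ in the bound for $\Lambda_c$. Relabel the legs so that this edge is $(s_*,n)$.

- If $s_*\le0$, put $N=1$.
- Otherwise start from $t_0=0$ and make steps $i=1,\dots,N-1$ in the periodic extension of $\Gamma$, stopping as soon as $t_{N-1}\ge s_*$. Since no edge is longer than $(s_*,n)$, we have $t_{N-1}<n$ and $s_1+n>s_*$.

In either case set $(s_N,t_N)=(s_*,n)$.

The times $0=t_0<\dots<t_N=n$ divide the path into *blocks* $B_i$, consisting of the legs $t_{i-1}+1,\dots,t_i$. For $i\ge2$ the leg $s_i$ lies in $B_{i-1}$. Indeed, an edge with $s\le t_{i-2}$ and $t>t_{i-1}$ would have been selected one step earlier.

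**Resummation.** The graphs with a given lace are exactly those that contain it and contain no edge which would have been preferred at one of the selections. Every other edge may be present or absent, and so contributes a factor $1+f_{st}$.

The edges $(s,t_i)$ with $s>s_i$ are of this free kind. If one of them, or a periodic copy, were preferred at some selection, the same would be true of $(s_i,t_i)$.

Use $|f_{st}|\le(u_{st}+|\psi_{st}|)e^{|\psi_{st}|}$ and (14). The graphs with a given lace, including the factor $e^{-\sum\psi_t}$, then sum in modulus to at most

$$e^{2\delta|\gamma|}\prod_{\text{lace}}h_{s_it_i},\qquad h_{st}=u_{st}\prod_{s<s'<t}(1-u_{s't})+|\psi_{st}|. \tag{20}$$

**Displacement.** Let $x_t=e\cdot\gamma(t)$, $M_i=M(B_i)$ and $d_i=d_{s_it_i}$. We claim that

$$2(x_n-x_0)\le\sum_{i=1}^N(M_i+w_{t_i})+\sum_{\text{lace}}d_i. \tag{21}$$

Because $s_i\in B_{i-1}$, for $2\le i\le N$ we have

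$$x_{t_i}-x_{t_{i-2}}\le M_{i-1}+d_i+w_{t_i}. \tag{22}$$

For the open path, add these inequalities together with $x_{t_N}-x_{t_{N-1}}\le M_N$ and $x_{t_1}-x_{t_0}\le w_1$.

For the winding loop with $N=1$, the leg $s_1$ is a translate of a leg of $B_1$ by $-lDe$ with $l\ge1$. Hence $D\le M_1-D+d_1+w_n$, which is (21).

For the winding loop with $N\ge2$, put $t_{N+1}=t_1+n$. The leg $s_1+n$ lies in $B_N$ or in $B_{N-1}$.

- In the first case (22) also holds for $i=N+1$, and we sum it over $2\le i\le N+1$.
- In the second case we sum (22) over $2\le i\le N-1$. We then add $x_{t_{N+1}}-x_{t_{N-2}}\le M_{N-1}+d_1+w_{t_1}$ and $x_{t_N}-x_{t_{N-1}}\le M_N$.

In both cases the left sides add up to $x_{t_{N+1}}+x_{t_N}-x_{t_1}-x_{t_0}=2D$. This proves (21). It is the source of the doubled decay rate in (17).

**Bounds on an edge.** Put $H_{st}=e^{pd_{st}}h_{st}$. Since $u_{st}\ne0$ implies $d_{st}\le R$, telescoping and (14) give

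$$\sum_{s<t}H_{st}\le Cw_t. \tag{23}$$

Moreover $H_{st}\le H(\gamma_s,\gamma_t)$, where

$$H(\sigma,\sigma')=e^{pR}u(\sigma,\sigma')+\int|\varphi|(d\mathcal C)\,e^{p\ell}\,u(\sigma,\mathcal C)\,u(\sigma',\mathcal C).$$

By (6), $\int dy\,u(\sigma'+y,\mathcal C)\le Cg\,w(\sigma')|\mathcal C|$. Using $|\mathcal C|\le\delta^{-1}e^{\delta|\mathcal C|}$ and (10), we obtain

$$\int dy\,H(\sigma,\sigma'+y)\le Cg\,w(\sigma)w(\sigma'). \tag{24}$$

For a block $B$ with $j$ legs, let $w_B$ be the weight of its last leg. Define

$$X(B)=e^{-\alpha j+2\delta|B|+pM(B)+2w_B},\qquad Y(B_{i-1},B_i)=\sum_{s\in B_{i-1}}H_{st_i}.$$

Combine (20) and (21), and sum over the $s_i$. On the winding loop, use (23) for the sum over $s_1$. The terms of $\Pi(x)$ with $n\ge2$, and the terms of $\Lambda_c(D)$, are then bounded in total by

$$Ce^{-2p\,e\cdot x}\sum_n\int P^n_{0x}\sum_N\ \sum_{0<t_1<\dots<t_N=n}\ \prod_{i=1}^NX(B_i)\prod_{i=2}^NY(B_{i-1},B_i). \tag{25}$$

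For $\Pi$ we have $t_1=1$ and $N\ge2$. For $\Lambda_c$ we have $x=De$.

### C. Summation over blocks: proof of (17)

Consider the measure $\varrho(dB)=\sum_jX(B)P^j(dB)$ on blocks, and let $\varrho_1$ be its one-leg part. Define the positive operator

$$(\mathcal Tf)(B)=\int\varrho(dB')\,Y(B,B')f(B'),$$

where $B'$ is attached to the end of $B$. Write $\mathcal T=\mathcal T'+\mathcal T''$, according to whether $B'$ has at least two legs or just one. Put $v(B)=1+\delta|B|\le e^{\delta|B|}$.

In $\mathcal T'v$, fix the shape of the last leg of $B'$ and let $y$ be its starting point. By (7), the preceding $j-1$ legs contribute at most $C(j-1)^{-3/2}$, uniformly in $y$. Integrating over $y$ with (24), and summing over $j$ and over the legs of $B$, we find

$$\mathcal T'v(B)\le Cg|B|\le C\varepsilon\,v(B). \tag{26}$$

For $f\ge0$, (23) gives

$$\mathcal T''f\le C\int\varrho_1\,w_Bf. \tag{27}$$

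In particular $\mathcal Tv\le Cv$. We also need

$$\int\varrho_1\,w_B\,\mathcal Tv\le Cg. \tag{28}$$

For $\mathcal T'$ this follows from (26). For $\mathcal T''$ it concerns two consecutive legs, for which $H_{12}\le e^{pR}u_{12}+Cgw_2$ by (14). It suffices to show that $\int P^2\,e^{C(w_1+w_2)}u_{12}\le Cg$. Now

$$\gamma_2(\tau)-\gamma_1(\tau)=\zeta_1+\tau(\zeta_2-\zeta_1)+b_2(\tau)-b_1(\tau).$$

The joint density of $\zeta_1,\zeta_2$, multiplied by $e^{C(|\zeta_1|+|\zeta_2|)}$, is at most $Ce^{-|\zeta_2-\zeta_1|^2/8}$. Integrating over $\zeta_1$ at fixed $\zeta_2-\zeta_1$ gives the factor $g$ by (6). The remaining integrals are bounded by a constant. This proves (28).

From (26)–(28),

$$\mathcal T^2v=\mathcal T'\mathcal Tv+\mathcal T''\mathcal Tv\le C\varepsilon v+Cg\le v/2 .$$

Hence $\sum_{N\ge0}\mathcal T^N1\le Cv$.

Multiply (25) for $\Pi$ by $e^{2p\,e\cdot x}$ and integrate over $x$. The blocks become independent, and the result is at most

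$$C\int\varrho_1\sum_{N\ge1}\mathcal T^N1\le C\int\varrho_1\,\mathcal Tv\le Cg .$$

The term $n=1$ of $\Pi$ differs from $\Pi_0$ through $|e^{-\psi_1}-1|\le Cg\,w_1e^{\delta w_1}$. By (7) it obeys both the integrated and the pointwise bound required. This proves the first inequality in (17).

For the pointwise bounds on (25), replace $Y(B_1,B_2)$ by $Cw_{t_2}$, using (23). The first block is then decoupled from the others. Integrate over it with the increments of the other blocks held fixed. Its endpoint is prescribed, but by (7) it contributes at most $C\sum_jj^{-3/2}$, whatever that endpoint is. The remaining blocks, if any, contribute at most

$$C\int\varrho\;w_B\sum_{N\ge0}\mathcal T^N1\le C\int\varrho\;w_B\,v<\infty,$$

again by (7). Thus (25) is at most $C'e^{-2p\,e\cdot x}$. Taking $e=x/|x|$ for $\Pi$, and $x=De$ for $\Lambda_c$, completes the proof of (17). ∎
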